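# A short proof of the shrinking-edge theorem for quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkolaiko, Latushkin and Sukhtaiev proved that, under a non-resonance condition, Schrödinger operators on a compact metric graph converge in the generalized norm resolvent sense when some edges shrink to zero. Their eigenvalues and spectral projections converge as well. We give a short direct proof in full generality: arbitrary self-adjoint vertex conditions, bounded potentials and arbitrary rates of shrinking. The proof rests on a one-line identity on the short edges. It also gives an error bound, shows that one of the two resolvent limits needs no non-resonance condition, and shows that the condition is necessary for the full conclusion.

## 1. The theorem

Let $E=E_+\sqcup E_0$ be a finite set of edges, called *long* and *short* respectively, with $E_+\neq\emptyset$. The lengths $\ell_e>0$ tend to limits $\tilde\ell_e$, which are positive on $E_+$ and zero on $E_0$. Put
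$$
\mathcal H_\ell=\bigoplus_{e\in E}L^2(0,\ell_e),\qquad
\tilde{\mathcal H}=\bigoplus_{e\in E_+}L^2(0,\tilde\ell_e).
$$
Inner products are conjugate-linear in the first argument. We write $\langle\cdot,\cdot\rangle_0$ and $\|\cdot\|_0$ for the $L^2$ product and norm over the short edges only.

**The operators.** The boundary data of an edgewise $H^2$ function $u$ are
$$
\tau u=(\phi_e^0,\phi_e^1)_{e},\qquad
\phi_e^0=\big(u_e(0),u_e'(0)\big),\quad \phi_e^1=\big(u_e(\ell_e),u_e'(\ell_e)\big).
$$
The boundary term in Green's formula,
$$
\omega(\tau v,\tau u)=\sum_{e}\Big[\bar v_eu_e'-\bar v_e'u_e\Big]_0^{\ell_e},
$$
defines a form $\omega$ on $\mathbb C^{4|E|}$ that does not depend on $\ell$.

Fix self-adjoint vertex conditions. In the standard description [KS, Ha], these are given by a subspace $\mathcal L\subset\mathbb C^{4|E|}$ that equals its own $\omega$-annihilator. For bounded real $q^\ell$, the operator
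$$
H_\ell u=-u''+q^\ell u,\qquad \operatorname{dom}H_\ell=\{u\text{ edgewise }H^2:\ \tau u\in\mathcal L\},
$$
is then self-adjoint in $\mathcal H_\ell$.

**The limit.** Define two linear maps on $\mathcal L$, giving the data on the long edges and the increments along the short ones:
$$
\pi\phi=(\phi_e^0,\phi_e^1)_{e\in E_+},\qquad \delta\phi=(\phi_e^1-\phi_e^0)_{e\in E_0}.
$$
Put
$$
\tilde{\mathcal L}=\pi(\ker\delta),\qquad K=\ker\pi\cap\ker\delta\subset\mathcal L .
$$
The limit operator in $\tilde{\mathcal H}$ is $\tilde Hv=-v''+\tilde qv$, with $\tilde q$ bounded and real. Its domain consists of the edgewise $H^2$ functions with $\tau v\in\tilde{\mathcal L}$.

An element $k\in K$ vanishes on the long edges and takes the same value $(\alpha_e,\beta_e)$ at both ends of each short edge. We write $k=(\alpha,\beta)$ and regard $\alpha,\beta$ as edgewise constant functions on the short edges. The *non-resonance condition* is
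$$
\alpha=0\quad\text{for every }(\alpha,\beta)\in K. \tag{NR}
$$
These are exactly the limit operator and Condition 3.2 of [BLS]. That paper uses inward derivatives and writes $\mathcal L\cap(D_0\oplus N_0)$ for $\ker\delta$.

**Comparing the spaces.** For $e\in E_+$ let $s_e=\ell_e/\tilde\ell_e$. Define $J:\tilde{\mathcal H}\to\mathcal H_\ell$ by $(Jg)_e(x)=s_e^{-1/2}g_e(x/s_e)$ on the long edges and by zero on the short ones. Then
$$
(J^*f)_e(x)=s_e^{1/2}f_e(s_ex),\qquad J^*J=I,
$$
and $P=I-JJ^*$ is the projection onto the short edges.

Let $\hat q_e(x)=q_e^\ell(s_ex)$ for $e\in E_+$. As in [BLS], assume that $\|q^\ell\|_\infty$ stays bounded and that $\|\hat q-\tilde q\|_\infty\to0$. Thus
$$
\varepsilon=\sum_{e\in E_0}\ell_e
\qquad\text{and}\qquad
\eta=\sqrt\varepsilon+\max_{e\in E_+}|s_e-1|+\|\hat q-\tilde q\|_\infty
$$
both tend to zero.

All estimates are asserted for $\ell$ sufficiently close to $\tilde\ell$. Constants $C$ may change from line to line, but do not depend on $\ell$ or on the functions being estimated. Write $R_\ell(z)=(H_\ell-z)^{-1}$ and $\tilde R(z)=(\tilde H-z)^{-1}$.

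**Theorem 1.**

(a) *The operator $\tilde H$ is self-adjoint, and for each nonreal $z$,*
$$
\|J\tilde R(z)-R_\ell(z)J\|\le C\eta .
$$

(b) *If (NR) holds, then for each nonreal $z$,*
$$
\|PR_\ell(z)\|\le C\sqrt\varepsilon .
$$

(c) *Assume (NR). Every compact set $Z\subset\mathbb C\setminus\operatorname{spec}\tilde H$ is disjoint from $\operatorname{spec}H_\ell$ for $\ell$ near $\tilde\ell$, and*
$$
\sup_{z\in Z}\|R_\ell(z)-J\tilde R(z)J^*\|\le C\eta. \tag{1}
$$
*For real $a<b$ outside $\operatorname{spec}\tilde H$, the spectral projections satisfy*
$$
\|\chi_{(a,b)}(H_\ell)-J\chi_{(a,b)}(\tilde H)J^*\|\le C\eta. \tag{2}
$$
*For $\ell$ near $\tilde\ell$, the operators $H_\ell$ and $\tilde H$ have the same number of eigenvalues in $(a,b)$, counted with multiplicity.*

Parts (a) and (b) contain [BLS, Theorem 3.5] and the self-adjointness of the limit. Part (c) contains [BLS, Theorem 3.6]. The two projection limits stated there follow by multiplying the difference in (2) by $J$ on the right or by $P$ on the left. The statement about multiplicities is the case of a small interval around a given point.

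## 2. Previous work and what is new

The convergence theorem is due to Berkolaiko, Latushkin and Sukhtaiev [BLS]. Theirs is the only proof in this generality that I know of. The closest other results are these.

- Band and Lévy [BL] treated Kirchhoff conditions.
- Cacciapuoti [Ca] and Borisov [Bo] treated small subgraphs governed by one scale parameter, and Borisov proved analyticity of the resolvent. Their hypotheses differ from those above; see [BBK, §2.1].
- For the Laplacian on a two-edge graph, Berkolaiko, Borisov and King [BBK] computed the resolvent. They found that its compression to the long edge always converges, and that $\|PR_\ell(z)\|\to0$ exactly when (NR) holds.
- Necessity of (NR) for spectral convergence was known for Laplacians with scale-invariant conditions [BLS, Theorem 3.7]. Berkolaiko and Colin de Verdière [BC] proved it when all edges shrink at one rate, and described necessity in general as an open problem.

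One difficulty is that the operators $H_\ell$ need not have a common lower bound, even under (NR). The eigenvalues escaping to $-\infty$ are studied in [BBK, BC, BBKR].

**The simplification.** The proof in [BLS] needs a uniform $L^2\to L^\infty$ resolvent bound before it can control derivatives. We bound the derivative directly, using identity (4) below. The resolvent of $H_\ell$, corrected by a small cubic polynomial, is then an approximate inverse of $\tilde H-z$. This one construction handles self-adjointness, the potentials and all changes of length together.

| Task | In [BLS] | Here |
|---|---|---|
| Uniform estimate | Dirichlet–Neumann–Robin decomposition, quadratic form, three equivalent bounds, and a contradiction argument (Theorems 3.8, 3.9, Proposition 5.1) | Step 1 |
| Self-adjoint limit | Symplectic reduction (Proposition 4.3) | By-product of Step 2 |
| Potentials | An abstract perturbation theorem (Theorem 5.3) | One term in (7) |
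| Changing lengths | Three stages, one imported from [BK] (Theorem 5.5) | Step 2 |
| Spectra | Stone–Weierstrass, cut-off functions, and results from [Po] | Neumann series and a contour integral |

The proof also gives two results that are, to my knowledge, new for general graphs: part (a) without (NR), and the converse in Section 4.

**Credit.** The idea of comparing boundary data with $K$ comes from [BLS]. So does the Cauchy–Schwarz estimate of the increments, and the order $\sqrt\varepsilon$ appears in their intermediate bounds. They also pair boundary data with elements of $\ker\delta$, after their uniform estimate has been proved. The new point is that pairing with a nearest element of $K$ proves the uniform estimate itself. Step 3 is standard perturbation theory [Ka].

## 3. Proof of Theorem 1

Besides basic Hilbert space theory, we use two elementary facts.

**(F1)** A linear map $A$ on a finite-dimensional normed space satisfies $\operatorname{dist}(x,\ker A)\le C|Ax|$. Indeed, $\operatorname{dist}(x,\ker A)$ and $|Ax|$ are both norms on the quotient by $\ker A$.

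**(F2)** On an interval whose length lies in a fixed compact subset of $(0,\infty)$, Sobolev's inequality gives $\sup(|u|+|u'|)\le C(\|u\|+\|u''\|)$. We use this only on the long edges.

Applying (F1) to $(\pi,\delta)$ and to $\delta$ gives, for all $\phi\in\mathcal L$,
$$
\operatorname{dist}(\phi,K)\le C(|\pi\phi|+|\delta\phi|),\qquad
\operatorname{dist}(\pi\phi,\tilde{\mathcal L})\le C|\delta\phi|. \tag{3}
$$

### Step 1. The short edges

Let $u\in\operatorname{dom}H_\ell$ and $k=(\alpha,\beta)\in K$. Both $k$ and $\tau u$ lie in $\mathcal L$, so
$$
0=\omega(k,\tau u)=\sum_{e\in E_0}\big[\bar\alpha_eu_e'-\bar\beta_eu_e\big]_0^{\ell_e}.
$$
By the fundamental theorem of calculus, this says
$$
\boxed{\ \langle\beta,u'\rangle_0=\langle\alpha,u''\rangle_0\ } \tag{4}
$$

**Lemma.** *If $u\in\operatorname{dom}H_\ell$ and $\|u\|+\|u''\|\le1$, then*
$$
\|u'\|_0^2\le2\|u\|_0+C\sqrt\varepsilon,\qquad |\delta\tau u|\le C\sqrt\varepsilon. \tag{5}
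$$
*If (NR) holds, then also $|u|\le C$ on the short edges.*

*Proof.* Put $M=1+\|u'\|_0$. By Cauchy–Schwarz, $u$ and $u'$ each vary by at most $\sqrt\varepsilon M$ along a short edge. In particular $|\delta\tau u|\le C\sqrt\varepsilon M$, while $|\pi\tau u|\le C$ by (F2).

By (3) there is $k=(\alpha,\beta)\in K$ with $|\tau u-k|\le CM$. Together with the bound on the variation, this gives
$$
|u-\alpha|+|u'-\beta|\le CM\quad\text{everywhere on the short edges.} \tag{6}
$$
Hence $\|u-\alpha\|_0+\|u'-\beta\|_0\le C\sqrt\varepsilon M$. By (4),
$$
\|u'\|_0^2=\langle u,u''\rangle_0+\langle\alpha-u,u''\rangle_0+\langle u'-\beta,u'\rangle_0
\le\|u\|_0+C\sqrt\varepsilon M^2 .
$$
Since $M^2\le2+2\|u'\|_0^2$, for small $\varepsilon$ we can absorb the multiple of $\|u'\|_0^2$ into the left side. This proves the first bound in (5). It follows that $M\le C$, which gives the second.

Under (NR) we have $\alpha=0$, so (6) gives $|u|\le C$. ∎

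Fix a nonreal $z$. For $f\in\mathcal H_\ell$ put $u=R_\ell(z)f$. Then $\|u\|\le\|f\|/|\operatorname{Im}z|$ and $u''=(q^\ell-z)u-f$, so
$$
\|u\|+\|u''\|\le C\|f\|.
$$
Under (NR), the Lemma gives $\|u\|_0\le C\sqrt\varepsilon\|f\|$. **This proves (b).**

### Step 2. The long edges

Keep $u=R_\ell(z)f$, without assuming (NR), and put $v=J^*u$. We show that $v$ almost solves the limit problem.

For the equation, note that $v''=s^2J^*u''$ and $J^*(q^\ell u)=\hat qv$, where $s$ equals $s_e$ on the edge $e$. Therefore
$$
-v''+(\tilde q-z)v-J^*f=(1-s^2)J^*u''+(\tilde q-\hat q)v. \tag{7}
$$
The right side has norm at most $C\eta\|f\|$.

For the vertex conditions, note that the entries of $\tau v$ are those of $\pi\tau u$ multiplied by $s_e^{1/2}$ or $s_e^{3/2}$. By (F2), (3) and (5),
$$
\operatorname{dist}(\tau v,\tilde{\mathcal L})\le|\tau v-\pi\tau u|+C|\delta\tau u|\le C\eta\|f\| .
$$

Let $p\in\tilde{\mathcal H}$ be the unique edgewise polynomial of degree at most three for which $\tau p$ is the component of $\tau v$ orthogonal to $\tilde{\mathcal L}$. The intervals $(0,\tilde\ell_e)$ are fixed, so $\|p\|+\|p''\|\le C|\tau p|\le C\eta\|f\|$. Thus $Tf=v-p$ defines a linear map $T:\mathcal H_\ell\to\operatorname{dom}\tilde H$ with
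$$
\|T-J^*R_\ell(z)\|\le C\eta,\qquad \|(\tilde H-z)T-J^*\|\le C\eta. \tag{8}
$$

The densely defined operator $\tilde H$ is symmetric, because $\omega$ vanishes on $\mathcal L$ and the short edges contribute nothing to $\omega$ on $\ker\delta$. By (8), $\|(\tilde H-z)TJ-I\|<1$ for $\ell$ near $\tilde\ell$, so $\tilde H-z$ is onto. Taking $z=\pm i$ shows that $\tilde H$ is self-adjoint.

Now apply $\tilde R(z)$ to the second difference in (8) and compare with the first:
$$
\|J^*R_\ell(z)-\tilde R(z)J^*\|\le C\eta. \tag{9}
$$
Replacing $z$ by $\bar z$ and taking adjoints **proves (a).**

### Step 3. The spectrum

Assume (NR) and put $S(z)=J\tilde R(z)J^*$. By (b) and (9),
$$
R_\ell(i)-S(i)=PR_\ell(i)+J\big(J^*R_\ell(i)-\tilde R(i)J^*\big)=O(\eta)
$$
in operator norm.

Let $z\in Z$ and $w=z-i$. By the resolvent identity and $J^*J=I$, the operator $I-wS(i)$ has inverse $I+wS(z)$. This inverse is bounded uniformly in $z\in Z$ and $\ell$. By the Neumann series, the operator
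$$
I-wR_\ell(i)=(H_\ell-z)R_\ell(i)
$$
is also invertible, with inverse $I+wS(z)+O(\eta)$. Hence $z\notin\operatorname{spec}H_\ell$, and uniformly on $Z$,
$$
R_\ell(z)=R_\ell(i)\big(I-wR_\ell(i)\big)^{-1}
=S(i)\big(I+wS(z)\big)+O(\eta)=S(z)+O(\eta).
$$
This is (1). Integrating over the circle with diameter $[a,b]$ gives (2).

Both spectra are discrete, since $H^2$ embeds compactly in $L^2$ on a bounded interval. The two operators in (2) are orthogonal projections, and their ranks are the two eigenvalue counts. Orthogonal projections at distance less than one have equal rank, because each is injective on the range of the other. **This proves (c)** and completes the proof of Theorem 1. ∎

**The order $\sqrt\varepsilon$ is sharp.** Take the Neumann Laplacian on $[0,1+\varepsilon]$, viewed as two edges joined at $1$. Applying the resolvent to a constant function gives $\|PR_\ell(i)\|\ge\sqrt{\varepsilon/(1+\varepsilon)}$. So the exponent in (b) cannot be improved in general.

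## 4. Non-resonance is necessary

This section is not needed for Theorem 1. It shows that identity (4) also gives the converse.

**Theorem 2.** *In the setting of Section 1, the following are equivalent.*

1. *Condition (NR) holds.*
2. *$\|PR_\ell(i)\|\to0$ as $\ell\to\tilde\ell$.*
3. *For all real $a<b$ outside $\operatorname{spec}\tilde H$, the operators $H_\ell$ and $\tilde H$ have the same number of eigenvalues in $(a,b)$, with multiplicity, once $\ell$ is close enough to $\tilde\ell$.*

*Proof.* Theorem 1 shows that statement 1 implies statements 2 and 3.

*2 implies 1.* Suppose that $(\alpha,\beta)\in K$ and $\alpha\ne0$. Let $\ell\to\tilde\ell$ with all short edges of equal length. Then $c=\|\beta\|_0/\|\alpha\|_0$ is constant.

Let $f=\alpha/\|\alpha\|_0$, extended by zero to the long edges, and let $u=R_\ell(i)f$. Statement 2 gives $\|u\|_0\to0$. Applying (5) to a fixed small multiple of $u$ then gives $\|u'\|_0\to0$. By (4), $|\langle f,u''\rangle_0|\le c\|u'\|_0$. Therefore
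$$
1=\langle f,-u''+(q^\ell-i)u\rangle_0\le c\|u'\|_0+C\|u\|_0\to0,
$$
a contradiction.

*3 implies 2.* Fix $r>0$ with $\pm r\notin\operatorname{spec}\tilde H$, and put $\Pi=\chi_{(-r,r)}(H_\ell)$. Let $v_1,\dots,v_m$ be an orthonormal eigenbasis for the range of $\chi_{(-r,r)}(\tilde H)$, with eigenvalues $\lambda_j$. Theorem 1(a), which does not use (NR), gives
$$
\big\|\big(R_\ell(i)-(\lambda_j-i)^{-1}\big)Jv_j\big\|\to0 .
$$
The function $|(x-i)^{-1}-(\lambda_j-i)^{-1}|$ has a positive lower bound for real $|x|\ge r$. By the spectral theorem, $\|(I-\Pi)Jv_j\|\to0$, and so $\|\Pi Jv_j\|\to1$.

By statement 3, $\Pi$ has rank $m$ for $\ell$ near $\tilde\ell$. Hence
$$
\|P\Pi\|^2\le\operatorname{Tr}(\Pi P\Pi)=m-\operatorname{Tr}(J^*\Pi J)\le m-\sum_{j=1}^m\|\Pi Jv_j\|^2\to0 .
$$
Finally,
$$
\|PR_\ell(i)\|\le\|P\Pi\|+\|(I-\Pi)R_\ell(i)\|\le\|P\Pi\|+1/r .
$$
Since $r$ can be arbitrarily large, statement 2 follows. ∎

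**Remark.** In [BLS], convergence is also derived from a formally weaker hypothesis: a uniform bound on $R_\ell(i)$ as a map from $L^2$ to $L^\infty$. That bound gives $\|PR_\ell(i)\|\le C\sqrt\varepsilon$, and hence (NR) by Theorem 2. Conversely, (NR) gives the bound by the Lemma and (F2). The two hypotheses are therefore equivalent, and Theorem 1 covers that version as well.
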